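# Finite direct images of simple D-modules, without duality or holonomicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Källström proved algebraically that the direct image of a simple holonomic D-module is semisimple when its support is finite over the target, and he gave a formula for the multiplicities. We give a short proof of both statements. It uses no duality, no minimal extension functor, no b-functions and no descent equivalence. Holonomicity is never used, so the result holds for all simple D-modules.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$, and let $\pi:X\to Y$ be a morphism of smooth separated $k$-varieties. D-modules are left modules, quasi-coherent over $\mathcal O$. *Semisimple* means a finite direct sum of simple modules.

### Known results

The main theorem of Källström [K, Theorem A] says the following about a simple holonomic $\mathcal D_X$-module $M$.

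1. If $\operatorname{supp}M$ is finite over $Y$, then $\pi_+M$ is semisimple.
2. Suppose that $\pi$ is finite and surjective and that $\operatorname{supp}M=X$. Let $\tilde X\to X\to Y$ be a Galois cover with $\tilde X$ smooth, let $H$ be the group of $\tilde X/X$, and let $\tilde M$ be the pull-back of $M$. Then $\pi_+M=\bigoplus_\chi (V_\chi^*)^H\otimes\tilde M_\chi$ with $\tilde M_\chi$ simple. Here the $V_\chi$ are irreducible representations of a central extension of the inertia group of $\tilde M$.

For finite maps of complex varieties, (1) is also a case of the decomposition theorem of Mochizuki [Mo], which follows work of Beilinson–Bernstein–Deligne–Gabber, Saito and Sabbah; see also [dC]. That proof is analytic and far deeper. Explicit decompositions for $M=\mathcal O_X$ and quotients by reflection groups appear in [BK] and [NT].

The simplest algebraic route known to me is the one taken in [K], which is also the usual argument for perverse sheaves. One shows that $\pi_+$ commutes with minimal extension, and then treats a finite étale cover. The first step rests on holonomic duality, on its compatibility with direct images, and on Bernstein's theorem that direct images preserve holonomicity. For the second step, [K] uses Galois descent, skew group rings, the density theorem and a Mackey-type criterion.

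### Results

**Theorem 1.** *Let $M$ be any simple $\mathcal D_X$-module whose support $Z$ is finite over $Y$. Then $\pi_+M$ is concentrated in degree $0$ and is semisimple.*

To describe the summands, put $L=k(Z)$ and $K=k(\pi(Z))$. Fix a finite Galois extension $\bar L/K$ containing $L$, and put $G=\operatorname{Gal}(\bar L/K)$ and $H=\operatorname{Gal}(\bar L/L)$.

Over a suitable affine open subset of $Y$, the fields $K\subset L\subset\bar L$ come from finite étale extensions $A\subset B\subset C$ of smooth domains, and $M$ corresponds to a simple $D_B$-module $M_0$ (see §3). Put

$$\tilde M=C\otimes_BM_0,\qquad E=\operatorname{End}_{D_A}(\tilde M).$$

The group $H$ acts on $\tilde M$ by the elements $h\otimes1$ of $E$, so it acts on every $E$-module.

**Theorem 2.** *Keep the hypotheses of Theorem 1.*

**(a)** *The algebra $E$ is finite-dimensional and semisimple. As $V$ runs over the simple $E$-modules, the $D_A$-modules $T_V=\operatorname{Hom}_E(V,\tilde M)$ are simple and pairwise non-isomorphic. Moreover*

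$$\pi_+M\cong\bigoplus_{V:\,V^H\ne0}V^H\otimes_kN_V,\qquad \dim V^H=\frac1{|H|}\sum_{h\in H}\operatorname{tr}(h\mid V),$$

*where $N_V$ is the unique simple $\mathcal D_Y$-module extending $T_V$.*

**(b)** *Suppose that $\tilde M$ is a simple $D_C$-module, with inertia group $I\subset G$. There is a finite central extension $\bar G$ of $I$ that contains $H$ and acts semilinearly on $\tilde M$. For any such $\bar G$, the simple $E$-modules are exactly the irreducible representations of $\bar G$ on which $\ker(\bar G\to I)$ acts by the same character as on $\tilde M$.*

Theorem 1 contains statement (1). Theorem 2 gives statement (2), with $V=V_\chi^*$ and $N_V=\tilde M_\chi$.

One point about (2) needs care. In [K] the inertia group and its central extension are defined only for generically simple modules, whereas $\tilde M$ need not be simple. Part (b) covers every case in which they are defined, and part (a) is the form of the formula that always holds. In §5 we show that the literal group-theoretic formula can fail when $\tilde M$ is not simple, and we give its replacement.

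### What is new

The main simplification is Lemma 2. A simple module is generated by *every* nonzero $\mathcal O$-coherent subsheaf, including those obtained by multiplying by a high power of the ideal of the boundary. Generating subsheaves push forward to generating subsheaves. This observation replaces duality, Bernstein's theorem and the minimal extension functor. The étale case and the multiplicities then both follow from the single isomorphism (3.3).

The statements also become stronger. Theorem 1 covers non-holonomic simple modules, which exist by [St]; to my knowledge this case is new. Theorem 2 does not require $\pi$ to be finite, $M$ to have full support, or $\tilde X$ to be smooth.

The remaining ideas are classical. The reduction to an étale cover is as in [K]. Induced modules are used as in the standard proof that proper direct images preserve coherence [HTT, §2.5]. Lemma 3 and §4 adapt the arguments of Maschke and Clifford [Cl]; for similar results on fixed rings, see [LP] and [P].

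## 2. Tools

Recall that $\pi_+M=R\pi_*(\mathcal D_{Y\leftarrow X}\otimes^L_{\mathcal D_X}M)$. On a smooth affine variety $\operatorname{Spec}A$, we identify D-modules with modules over the ring $D_A$ of differential operators. We quote three standard facts. For the first two, see [HTT, §§1.5–1.6] or [Mi].

**(F1) Formal properties.** Direct images are compatible with composition and with restriction to open subsets of the target. The sheaves $\mathcal H^i\pi_+M$ are quasi-coherent and vanish for $i>\dim X$. For an affine étale morphism $\sigma$, one has $\sigma_+=\sigma_*$.

**(F2) Kashiwara's equivalence.** For a closed embedding $a$ of smooth varieties, $a_+$ is an exact equivalence onto the category of D-modules supported on the image of $a$.

**(F3) Quillen's lemma** [Q]. Every endomorphism of a simple $D_A$-module is a scalar. This is not needed for Theorem 1.

We also need the direct image of an induced module. Let $Z\subset X$ be closed and finite over $Y$, and put $\omega_\pi=\omega_X\otimes\pi^*\omega_Y^{-1}$. For a quasi-coherent $\mathcal O_X$-module $F$ supported on $Z$, write

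$$F^\flat=\pi_*(\omega_\pi\otimes F).$$

Such an $F$ is a union of coherent sheaves on thickenings of $Z$, and these thickenings are finite over $Y$. So the higher direct images vanish, and the functor $F\mapsto F^\flat$ is exact and preserves coherence. Also $(\mathcal JF)^\flat=\mathcal JF^\flat$ for every coherent ideal $\mathcal J\subset\mathcal O_Y$.

As a $(\pi^{-1}\mathcal D_Y,\mathcal O_X)$-bimodule, $\mathcal D_{Y\leftarrow X}$ is $\pi^{-1}\mathcal D_Y\otimes_{\pi^{-1}\mathcal O_Y}\omega_\pi$. Since $\mathcal D$ is locally free over $\mathcal O$, the projection formula gives

$$\pi_+(\mathcal D_X\otimes_{\mathcal O_X}F)\cong\mathcal D_Y\otimes_{\mathcal O_Y}F^\flat,\tag{2.1}$$

naturally in $F$. In particular, this complex lies in degree $0$.

## 3. Proof of Theorem 1

Let $Z\subset X$ be a nonempty reduced closed subscheme, finite over $Y$. Call an affine open set $U\subset Y$ *good* if

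$$Z_U=Z\cap\pi^{-1}U\quad\text{and}\quad W_U=\pi(Z)\cap U$$

are nonempty and smooth, and the finite map $q:Z_U\to W_U$ is étale. In characteristic $0$, every sufficiently small affine neighbourhood of a generic point of $\pi(Z)$ is good.

Write $a:Z_U\to\pi^{-1}U$ and $b:W_U\to U$ for the closed embeddings. Write $j:U\to Y$ and $j':\pi^{-1}U\to X$ for the open embeddings, both of which are affine morphisms.

Let $M$ be a $\mathcal D_X$-module supported on $Z$. By (F2), $j'^*M=a_+M_0$ for a D-module $M_0$ on $Z_U$. Put $M'=j'_*j'^*M$, which is again supported on $Z$. By (F1),

$$(\pi_+M)|_U\cong b_+q_*M_0,\tag{3.1}$$

$$\pi_+M'\cong j_*b_+q_*M_0.\tag{3.2}$$

Both lie in degree $0$.

### Exactness

The following lemma is well known. We include a proof based on the formulas above.

**Lemma 1.** *If $M$ is supported on $Z$, then $\mathcal H^i\pi_+M=0$ for $i\ne0$. Hence $\pi_+$ is exact on such modules.*

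*Proof.* Let $M_1$ be the kernel of the surjection $\mathcal D_X\otimes_{\mathcal O_X}M\to M$. It is supported on $Z$. By (2.1), $\mathcal H^i\pi_+M\cong\mathcal H^{i+1}\pi_+M_1$ for $i>0$. Descending induction on $i$, for all $M$ at once, gives the vanishing for $i>0$.

For $i<0$, use noetherian induction on $Z$. Choose a good $U$. The kernel and cokernel of $M\to M'$ are supported on the smaller closed set $Z\setminus Z_U$, so their direct images have no negative cohomology. The same holds for $M'$ by (3.2). The long exact sequences give it first for the image of $M\to M'$, and then for $M$. ∎

### The boundary

From now on, $M$ is simple with support $Z$. We record three elementary consequences of simplicity.

- Every nonzero $\mathcal O_X$-coherent subsheaf $F\subset M$ generates $M$. Hence $\operatorname{supp}F=Z$.
- $Z$ is irreducible, because the sections supported on one irreducible component form a nonzero submodule.
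- $j'^*M$ is simple, because each submodule $P$ of it is the restriction of the preimage of $j'_*P$ under $M\to M'$. By (F2), $M_0$ is simple too.

Fix a good $U$ and put $N=\pi_+M$.

**Lemma 2.** *No nonzero submodule or quotient of $N$ vanishes on $U$.*

*Proof.* The map $M\to M'$ is nonzero, hence injective. By Lemma 1 and (3.2), $N$ embeds in a sheaf of the form $j_*P$. Such a sheaf has no nonzero subsheaf vanishing on $U$.

Now let $\varphi:N\to Q$ be a $\mathcal D_Y$-linear map with $Q|_U=0$. For every nonzero $\mathcal O_X$-coherent $F\subset M$, the map $\mathcal D_X\otimes F\to M$ is onto. By Lemma 1 and (2.1), so is

$$\mathcal D_Y\otimes F^\flat\longrightarrow N.$$

Thus the image of $F^\flat$ generates $N$. These maps are compatible with inclusions of subsheaves of $M$.

Fix one such $F$, and let $\mathcal J$ be the ideal of $Y\setminus U$. The image of the coherent sheaf $F^\flat$ in $Q$ is killed by some power $\mathcal J^r$. But $\mathcal J^rF$ is nonzero, since it agrees with $F$ over $U$. So the image of $(\mathcal J^rF)^\flat=\mathcal J^rF^\flat$ also generates $N$, and $\varphi$ kills it. Hence $\varphi=0$. ∎

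### The étale cover

Write $W_U=\operatorname{Spec}A$ and $Z_U=\operatorname{Spec}B$. Let $C$ be the integral closure of $A$ in $\bar L$, and shrink $U$ so that $C$ is étale over $A$. Then $A=C^G$ and $B=C^H$, and the map $c\otimes c'\mapsto(g(c)c')_g$ is an isomorphism $C\otimes_AC\to\prod_{g\in G}C$.

Derivations of $A$ extend uniquely to $B$ and $C$. So $D_A\subset D_B\subset D_C$ and $D_C=C\otimes_AD_A$. The group $G$ acts on $D_C$ and fixes $D_A$ pointwise. The functor $q_*$ is restriction from $D_B$ to $D_A$.

For a $D_A$-module $T$, the module $C\otimes_AT=D_C\otimes_{D_A}T$ is a $D_C$-module, with derivations acting by the Leibniz rule. For a $D_C$-module $S$, let $S^g$ denote $S$ with $\theta\in D_C$ acting as $g(\theta)$. Tensoring the isomorphism above with $S$ gives a bijection

$$C\otimes_AS\xrightarrow{\ \sim\ }\bigoplus_{g\in G}S^g,\qquad c\otimes s\mapsto(g(c)s)_g.\tag{3.3}$$

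It commutes with $C$ and with the derivations of $A$, so it is $D_C$-linear. All of this holds equally with $(B,H)$ in place of $(A,G)$.

**Lemma 3.** *Every semisimple $D_C$-module $S$ is semisimple over $D_A$. The module $M_0$ embeds $D_B$-linearly in a simple $D_C$-module, and is therefore semisimple over $D_A$.*

*Proof.* By (3.3), $C\otimes_AS$ is a semisimple $D_C$-module. Since $C$ is faithfully flat over $A$, it follows that $S$ has finite length over $D_A$.

Let $T\subset S$ be a $D_A$-submodule. Choose a $D_C$-linear retraction $\rho:C\otimes_AS\to C\otimes_AT$. The map $\tau=|G|^{-1}\sum_g g:C\to A$ is $A$-linear, commutes with derivations, and sends $1$ to $1$. Hence

$$s\longmapsto(\tau\otimes1)\,\rho(1\otimes s)$$

is a $D_A$-linear retraction of $S$ onto $T$. So $S$ is semisimple over $D_A$.

The $D_C$-module $\tilde M=D_C\otimes_{D_B}M_0$ is nonzero and cyclic, so it has a simple quotient. The image of $M_0$ generates this quotient. Since $M_0$ is simple, it embeds in the quotient. ∎

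### Conclusion

By Lemma 3, $M_0=\bigoplus_{i=1}^nT_i$ with each $T_i$ simple over $D_A$. By (3.1) and (F2), $N|_U=\bigoplus P_i$, where each $P_i=b_+T_i$ is simple. We now apply Lemma 2 three times.

First, $N$ embeds in $j_*(N|_U)=\bigoplus j_*P_i$. Put $N_i=N\cap j_*P_i$, so that $N_i|_U=P_i$.

Second, $N/\bigoplus N_i$ vanishes on $U$. Hence

$$N=\bigoplus_{i=1}^nN_i.\tag{3.4}$$

Third, a nonzero submodule $N'\subset N_i$ restricts to $P_i$ on $U$. So $N_i/N'$ is a quotient of $N$ vanishing on $U$, and $N'=N_i$. Thus every $N_i$ is simple, and Theorem 1 is proved. ∎

The module $N_i$ is the unique simple extension of $P_i$. Indeed, any simple extension embeds in $j_*P_i$. Its intersection with $N_i$ restricts to $P_i$, so it equals $N_i$. This is the meaning of "the unique simple $\mathcal D_Y$-module extending $T_i$" in Theorem 2. For holonomic $T_i$, it is the usual minimal extension.

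## 4. Proof of Theorem 2

**(a)** By Lemma 3, $M_0\subset S$ for a simple $D_C$-module $S$. By (3.3) for $(B,H)$,

$$\tilde M\subset C\otimes_BS\cong\bigoplus_{h\in H}S^h.$$

So $\tilde M$ is semisimple over $D_C$, and hence over $D_A$ by Lemma 3. By (F3), its isotypic decomposition over $D_A$ has the form

$$\tilde M=\bigoplus_VV\otimes_kT_V,\qquad E=\prod_V\operatorname{End}_k(V).$$

Here the $T_V$ are pairwise non-isomorphic simple modules, and the $V$ are nonzero finite-dimensional multiplicity spaces. Thus the $V$ are exactly the simple $E$-modules, and $T_V=\operatorname{Hom}_E(V,\tilde M)$.

Averaging over $H$ shows that $\tilde M^H=C^H\otimes_BM_0=M_0$. Therefore

$$M_0=\bigoplus_VV^H\otimes_kT_V,$$

and (3.4) gives the decomposition of $\pi_+M$. Finally, $\dim V^H$ is the trace of the projector $|H|^{-1}\sum_h h$.

**(b)** Let $S$ be any simple $D_C$-module. Its *inertia group* is $I=\{g\in G:S^g\cong S\}$. Let $E_g$ be the space of *$g$-semilinear* endomorphisms of $S$, that is, of additive maps $u$ with $u(\theta s)=g(\theta)u(s)$ for all $\theta\in D_C$. Adjunction and (3.3) give

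$$\operatorname{End}_{D_A}(S)=\operatorname{Hom}_{D_C}(C\otimes_AS,S)=\bigoplus_{g\in G}\operatorname{Hom}_{D_C}(S^g,S)=\bigoplus_{g\in I}E_g.\tag{4.1}$$

In the last step, $\operatorname{Hom}_{D_C}(S^g,S)=E_{g^{-1}}$, which vanishes unless $g\in I$. For $g\in I$, (F3) shows that $E_g$ is a line spanned by an invertible element. Also $E_gE_{g'}=E_{gg'}$. So (4.1) is a twisted group algebra of $I$.

Take $S=\tilde M$. Then $h\otimes1\in E_h$, so $H\subset I$. Let $\bar G$ consist of those $u\in\bigcup_gE_g$ for which left multiplication by $u$ on $E$ has determinant $\pm1$. This is a group meeting each line $E_g$ in $2|I|$ points. So it is a finite central extension of $I$.

To see that $\bar G$ contains $H$, choose nonzero $u_i\in E_{g_i}$, where the $g_i$ represent the cosets $Hg\subset I$. Left multiplication by $H$ permutes the basis $\{hu_i\}$ of $E$, and so has determinant $\pm1$.

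Now let $1\to\mu\to\bar G\to I\to1$ be any finite central extension acting on $\tilde M$, with elements over $g$ acting $g$-semilinearly. Then $\mu$ acts through $E_1=k$, by a character $\varepsilon$. By (4.1), the map

$$k[\bar G]\big/\big(z-\varepsilon(z):z\in\mu\big)\longrightarrow E$$

is onto. Its source is spanned by $|I|=\dim E$ elements, so it is an isomorphism. This proves (b). ∎

**Comparison with the notation of [K].** There the inertia group is defined using the generic fibre $\tilde M_\eta=\bar L\otimes_C\tilde M$. This makes no difference, as we now check.

The $B$-torsion of $M_0$ is a submodule. It is proper, because $M_0$ is cyclic with full support, so it is zero. By flatness, $\tilde M\subset\tilde M_\eta$. Every nonzero $D_C$-submodule of $\tilde M_\eta$ meets the semisimple module $\tilde M$, so $\tilde M$ is the $D_C$-socle of $\tilde M_\eta$. It follows that the two modules have the same semilinear endomorphisms. Also, $\tilde M$ is simple over $D_C$ exactly when $\tilde M_\eta$ is simple over $D_{\bar L}$.

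The module $\tilde M_\chi$ of [K] is the minimal extension of $\operatorname{Hom}_{\bar G}(V_\chi^*,\tilde M_\eta)$. If $\mu$ acts on $V=V_\chi^*$ by $\varepsilon$, this is the simple extension of $T_V$, and its multiplicity in $\pi_+M$ is $\dim(V_\chi^*)^H=\dim V_\chi^H$. For all other $\chi$ the module is zero, and those $\chi$ should be omitted from the sum. This is statement (2).

## 5. When the pull-back is not simple

Theorem 2(a) already covers this case. The multiplicities can also be expressed through projective representations.

Let $S$ be a simple quotient of $\tilde M$, with inertia group $I$. By (4.1),

$$\Lambda=\operatorname{End}_{D_A}(S)\ \supset\ \Lambda'=\operatorname{End}_{D_B}(S)$$

are twisted group algebras of $I$ and $I\cap H$. By Lemma 3, applied also to $(B,H)$, the module $S$ is semisimple over both $D_A$ and $D_B$, and it contains $M_0$. Hence $R=\operatorname{Hom}_{D_B}(M_0,S)$ is a simple $\Lambda'$-module.

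**Proposition 3.** *The multiplicities of the distinct simple summands of $\pi_+M$ are the nonzero numbers $\dim\operatorname{Hom}_{\Lambda'}(R,V)$, where $V$ runs over the simple $\Lambda$-modules. The length of $\pi_+M$ is at most $[L:K]$.*

*Proof.* Write $M_0=eS$ with $e\in\Lambda'$ idempotent, so that $R\cong\Lambda'e$. As in §4, $S=\bigoplus_VV\otimes T_V$ over $D_A$, with $V$ now running over the simple $\Lambda$-modules. So $M_0=\bigoplus_VeV\otimes T_V$, and $eV=\operatorname{Hom}_{\Lambda'}(R,V)$. The first assertion follows from (3.4).

The module $\Lambda e=\Lambda\otimes_{\Lambda'}R$ has dimension $[I:I\cap H]\dim R$. It contains each $V$ with multiplicity $\dim eV$. Every $V$ that occurs contains $R$, so has dimension at least $\dim R$. Therefore

$$\sum_V\dim eV\le[I:I\cap H]\le[G:H]=[L:K].\qquad∎$$

**Example.** When $\tilde M$ is not simple, the inertia group in statement (2) cannot be read as the stabilizer of the isomorphism class of $\tilde M$.

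Let $G=S_4$ permute the coordinates of $\tilde X=\mathbb A^4$, and let $H=\langle(12)\rangle$. Consider the maps of smooth varieties

$$\tilde X\xrightarrow{\ p\ }X=\tilde X/H\xrightarrow{\ \pi\ }Y=\tilde X/G.$$

The rank one connections $\mathcal Oe^{x_i}$ are pairwise non-isomorphic at the generic point. Put $M=p_+(\mathcal Oe^{x_1})$, a holonomic module with full support.

The inertia group of $\mathcal Oe^{x_1}$ for $p$ is trivial, so $M$ is simple by Theorem 2. Its inertia group for $\pi p$ is $S_3$, which acts on it by permuting $x_2,x_3,x_4$. By Theorem 2 again, $\pi_+M=(\pi p)_+(\mathcal Oe^{x_1})$ has multiplicities $1,1,2$.

On the other hand, (3.3) gives $\tilde M\cong Ce^{x_1}\oplus Ce^{x_2}$, whose stabilizer is $H\times\langle(34)\rangle$. Let $V$ be an irreducible representation of a finite central extension of this group, with $H$ lifted to the extension. The centre has index at most $4$, so $\dim V\le2$. If $\dim V^H=2$, then $H$ acts trivially, and the image of the extension is generated by scalars and one further element. That image is abelian, which contradicts irreducibility. So no such formula produces the multiplicity $2$.
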